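\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wstar}{{\mathrm{w}^*}}
\newcommand{\red}{\mathrm{r}}
\newcommand{\sbe}{\subseteq}

\title[Conditional expectations and amenability of Fell bundles]{Conditional expectations and W*-amenability of Fell bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

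\begin{document}

\begin{abstract}
Buss and Ferraro characterized the amenability of a W*-Fell bundle $\cM$ over a discrete group $G$ by the existence of a conditional expectation, either from the enlarged bundle $\ell^\infty(G,\cM)$ onto $\cM$ or from the W*-algebra of kernels onto the reduced cross-sectional W*-algebra. We give a short, self-contained proof in which each implication is one explicit formula and no approximation property is used.

The same method proves their permanence theorem for subgroups, quotients and extensions, both for W*-Fell bundles and for C*-algebraic Fell bundles.
\end{abstract}

\maketitle

\section{Introduction}

An action $\alpha$ of a discrete group $G$ on a von Neumann algebra $A$ is \emph{amenable}, in the sense of Anantharaman-Delaroche \cite{AD79}, if it admits a \emph{mean}. This is a conditional expectation $E\colon \ell^\infty(G,A)\to A$ onto the constant functions such that
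\[
 E\circ\tilde\alpha_t=\alpha_t\circ E,\qquad\text{where}\quad \tilde\alpha_t(F)(g)=\alpha_t(F(t^{-1}g)).
\]
Abadie, Buss and Ferraro \cite{ABF} carried this notion over to W*-Fell bundles. Such a bundle $\cM=\{M_t\}_{t\in G}$ has a W*-algebra of kernels $\bk_\wstar(\cM)$ with a canonical action $\beta$ of $G$, and $\cM$ is \emph{W*-amenable} when the restriction of $\beta$ to the center is amenable. A C*-algebraic Fell bundle $\cB$ is \emph{C*-amenable} when its bidual $\cB''$ is W*-amenable. By \cite[Theorem~6.10]{ABF}, this holds exactly when $\cB$ has Exel's approximation property \cite{Exel97}.

Our purpose is to give a direct proof of the following theorem of Buss and Ferraro, which extends \cite[Proposition~4.1]{AD79} from actions to bundles. The objects involved are recalled in Section~\ref{sec:bundles}.

\begin{alphthm}[\cite{BF}]\label{thm:A}
Let $\cM$ be a W*-Fell bundle over a discrete group $G$. Each of the following conditions implies the other two.
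\begin{enumerate}[(a)]
 \item $\cM$ is W*-amenable.
 \item The bundle $\ell^\infty(G,\cM)$ admits a conditional expectation $P$ onto $\cM$.
 \item The algebra $\bk_\wstar(\cM)$ admits a conditional expectation $Q$ onto $W^*_\red(\cM)$.
\end{enumerate}
\end{alphthm}

The only earlier proof we know is the original one. For (a)$\Rightarrow$(c), it takes an approximately invariant net of center-valued functions, builds completely positive maps from it, and passes to a cluster point. For (c)$\Rightarrow$(b), it constructs an isomorphism $W^*_\red(\ell^\infty(G,\cM))\cong\bk_\wstar(\cM)$. For (b)$\Rightarrow$(a), it shows that $\ell^\infty(G,\cM)$ is W*-amenable and then invokes the results of \cite{ABF} on the W*-approximation property and on subbundles with a conditional expectation.

None of these steps is needed. Viewed as a matrix algebra, $\bk_\wstar(\cM)$ has the fibers of $\ell^\infty(G,\cM)$ as its diagonals, and its center lies in the main diagonal. The implications (a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) are then given by
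\[
 Q(T)=E\big(g\mapsto\beta_g(T)\big),\qquad
 P_t(f)=Q(f)_{t,e},\qquad
 \fm(F)(r)=P_e\big(g\mapsto F(r^{-1}g)(r)\big).
\]
Here $\fm$ is a mean for the center and $E$ is a mean for the whole algebra. The passage from the center to the whole algebra is classical, and we include a proof that uses only the Radon--Nikodym theorem (Lemma~\ref{lem:extension}).

The second main result of \cite{BF} follows with little more work.

\begin{alphthm}[\cite{BF}]\label{thm:B}
For W*-Fell bundles over a discrete group $G$, W*-amenability is inherited by the reduction to any subgroup $H$. When $H$ is normal, a bundle is W*-amenable precisely when its reduction to $H$ and its quotient bundle over $G/H$ both are. The same statements hold for C*-algebraic Fell bundles and C*-amenability.
\end{alphthm}

In \cite{BF} this rests on an identification of the algebra of kernels of the quotient bundle with $\bk_\wstar(\cM)^H$. The C*-case also uses a permanence result obtained in \cite{BFchar} through the B\'edos--Conti approximation property. We use neither. In particular, we do not reprove the two isomorphisms mentioned above, which have their own interest.

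Several ingredients come from earlier work. The matrix picture of Lemmas~\ref{lem:kernels} and~\ref{lem:fixed} is from \cite{BF}, and we give short proofs of both lemmas. Also from \cite{BF} are the ideas of reading $P$ off the entries of $Q$, of averaging first over $H$ and then over $G/H$, and of mapping the bidual of the C*-quotient bundle to the W*-quotient bundle. Lemma~\ref{lem:extension} is in essence due to Anantharaman-Delaroche \cite{AD82,AD87}. Applying a mean to an orbit and restricting a mean along a transversal are standard devices for amenable groups. Expectations of bundles were already applied to kernels in \cite[Section~7]{ABF}; here only diagonal kernels occur, so no estimate is required. The passage to subgroups also appears in \cite{ABF}. Finally, De Commer and De Ro \cite[Theorem~6.12]{DD} proved a duality for quantum group actions that is related to Theorem~\ref{thm:A}, with an equivariance requirement on the expectation in (c); see also \cite[Section~2.3]{DeRo}.

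\subsection*{Outline of the paper}
Section~\ref{sec:bundles} places all the objects of Theorem~\ref{thm:A} inside one matrix algebra. Section~\ref{sec:amenability} proves Theorem~\ref{thm:A}, and Section~\ref{sec:permanence} proves Theorem~\ref{thm:B}.

\subsection*{Notations and conventions}
Groups are discrete. We make no countability or separability assumptions, and bundles need not be saturated. We write $Z(A)$ for the center of $A$ and $A^G$ for a fixed point algebra.

A conditional expectation is a contractive linear projection onto a C*-subalgebra, not necessarily normal. By Tomiyama's theorem \cite{Tom}, it is positive and is a bimodule map over its range. A conditional expectation from a Fell bundle $\cN$ onto a subbundle $\cM$ \cite[Definition~21.19]{ExelBook} is a family of bounded linear projections $P_t$ of $N_t$ onto $M_t$ such that $P_e$ is a conditional expectation and
\begin{equation}\label{eq:expectation}
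 P_t(n)^*=P_{t^{-1}}(n^*),\qquad P_{st}(mn)=mP_t(n),\qquad P_{ts}(nm)=P_t(n)m
\end{equation}
for all $n\in N_t$ and $m\in M_s$.

\section{W*-Fell bundles and their matrices}\label{sec:bundles}

Let $\cM=\{M_t\}_{t\in G}$ be a W*-Fell bundle \cite{ABF}. Thus its fibers are dual Banach spaces, its involution is $\wstar$-continuous and its product is separately $\wstar$-continuous. As in \cite{BF}, we represent $\cM$ unitally on a Hilbert space $X$, isometrically and $\wstar$-continuously on each fiber, and regard each $M_t$ as a $\wstar$-closed subspace of $\bB(X)$.

\subsection{The W*-algebra of kernels and its center}
Write operators on $\ell^2(G,X)$ as matrices with entries in $\bB(X)$ and put
\[
 K:=\{T\in\bB(\ell^2(G,X)) : T_{r,s}\in M_{rs^{-1}}\text{ for all }r,s\in G\},\qquad \beta_t(T)_{r,s}:=T_{rt,st}.
\]
For $S\sbe G$ let $p_S\in K$ be the projection onto $\ell^2(S,X)$, and let $p_s:=p_{\{s\}}$. Then $\beta_t(p_S)=p_{St^{-1}}$. The space $K$ is $\wstar$-closed, and $p_STp_S\to T$ as $S$ runs through the finite sets. Hence $K$ is the $\wstar$-closure of the $*$-algebra $\bk_c(\cM)$ of its finitely supported matrices. So $K$ is a von Neumann algebra, and $\beta$ is the action on it given by conjugation with the right regular representation.

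We compare $K$ with the definition in \cite{ABF}. That definition uses the W*-module $\ell^2_\wstar(\cM)$ over $M_e$ of all sections $\xi$ for which the finite partial sums of $\sum_t\xi(t)^*\xi(t)$ are bounded. Matrix multiplication gives a representation $\Phi$ of $\bk_c(\cM)$ on this module. Then $\bk_\wstar(\cM)$ is the $\wstar$-closure in $\ell^\infty(G,\bB(\ell^2_\wstar(\cM)))$ of the set of functions $t\mapsto\Phi(\beta_t^{-1}(k))$ with $k\in\bk_c(\cM)$, and $G$ acts on it by left translation.

\begin{lemma}\label{lem:kernels}
The W*-algebras $K$ and $\bk_\wstar(\cM)$ are equivariantly isomorphic.
\end{lemma}
\begin{proof}
The module $\ell^2_\wstar(\cM)$ is the column $Kp_e$, with inner product $\xi^*\eta\in p_eKp_e=M_e$. Left multiplication therefore extends $\Phi$ to $K$, and the extension is normal because the maps $T\mapsto\xi^*T\eta$ are $\wstar$-continuous. So $T\mapsto(\Phi(\beta_t^{-1}(T)))_{t\in G}$ is a normal equivariant $*$-homomorphism. Its range is $\bk_\wstar(\cM)$, since $\bk_c(\cM)$ is dense in $K$. If it annihilates $T$, then $\beta_t^{-1}(T)p_e=0$, that is, $Tp_{t^{-1}}=0$, for all $t$. Hence $T=0$.
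\end{proof}

From now on we identify the two algebras. A central element of $K$ commutes with every $p_s$, so it is diagonal. A diagonal element is central if and only if it commutes with all matrices in $K$ that have a single nonzero entry. Hence
\begin{equation}\label{eq:center}
 Z(K)=\{z\in\ell^\infty(G,M_e) : z(ts)m=mz(s)\text{ for all }s,t\in G,\ m\in M_t\},
\end{equation}
and $\beta$ acts on $Z(K)$ by right translation.

\subsection{The enlarged bundle as the bundle of diagonals}
The bundle $\ell^\infty(G,\cM)$ of \cite{BF} has fibers $\ell^\infty(G,M_t)$ and operations
\begin{equation}\label{eq:operations}
 (ff')(r)=f(r)f'(t^{-1}r),\qquad f^*(r)=f(tr)^*\qquad\text{for } f\in\ell^\infty(G,M_t).
\end{equation}
It contains $\cM$ as the constant functions. We let $f\in\ell^\infty(G,M_t)$ act on $\ell^2(G,X)$ by
\[
 (f\xi)(r)=f(r)\xi(t^{-1}r).
\]
This identifies $\ell^\infty(G,M_t)$ isometrically with the \emph{$t$-th diagonal} of $K$, which consists of the $T\in K$ with $T_{r,s}=0$ whenever $rs^{-1}\neq t$. The operations \eqref{eq:operations} become those of $K$, we have $\beta_g(f)(r)=f(rg)$, and the constant function $m\in M_t$ becomes $m\otimes\lambda_t$, where $\lambda$ is the left regular representation.

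The formula $\Delta_t(T)(r):=T_{r,t^{-1}r}$ defines a contractive projection $\Delta_t$ of $K$ onto its $t$-th diagonal. Comparing entries gives, for $T\in K$ and a constant function $m\in M_s$,
\begin{equation}\label{eq:Delta}
 \Delta_t(T)^*=\Delta_{t^{-1}}(T^*),\qquad \Delta_{st}(mT)=m\Delta_t(T),\qquad \Delta_{ts}(Tm)=\Delta_t(T)m.
\end{equation}
If $T\in K^G$, then $\Delta_t(T)$ is the constant function $T_{t,e}$. Thus $\Delta_t(K^G)=M_t$.

\subsection{The cross-sectional W*-algebra as a fixed point algebra}
As in \cite{BF}, we realize $W^*_\red(\cM)$ inside $K$ as the von Neumann algebra generated by the operators $m\otimes\lambda_t$ with $m\in M_t$; see \cite[Theorem~5.7]{ABF}. Partial sums of Fourier series need not converge $\sigma$-weakly \cite{Mercer}, so we prove the next lemma with the bicommutant theorem.

\begin{lemma}\label{lem:fixed}
$W^*_\red(\cM)=K^G$.
\end{lemma}
\begin{proof}
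The generators of $W^*_\red(\cM)$ are fixed by $\beta$. Conversely, let $T\in K^G$, and for finite $S\sbe G$ put $T_S:=\sum_{t\in S}\Delta_t(T)\in W^*_\red(\cM)$. Since $T_Sp_s=p_{Ss}Tp_s$ and $T_S^*p_s=p_{S^{-1}s}T^*p_s$, we have $T_S\xi\to T\xi$ and $T_S^*\eta\to T^*\eta$ in norm for finitely supported $\xi,\eta\in\ell^2(G,X)$. For $y\in W^*_\red(\cM)'$ it follows that
\[
 \langle\eta,yT\xi\rangle=\lim_S\langle\eta,yT_S\xi\rangle=\lim_S\langle T_S^*\eta,y\xi\rangle=\langle\eta,Ty\xi\rangle.
\]
Hence $T\in W^*_\red(\cM)''=W^*_\red(\cM)$.
\end{proof}

\section{Means, fixed points and conditional expectations}\label{sec:amenability}

We need one fact about actions. The map $\iota$ below need not be injective.

\begin{lemma}[cf.\ \cite{AD82,AD87}]\label{lem:extension}
Let $\gamma$ and $\alpha$ be actions of $G$ on von Neumann algebras $C$ and $A$, with $C$ abelian, and let $\iota\colon C\to Z(A)$ be a normal, unital and equivariant $*$-homomorphism. If $\gamma$ is amenable, then so is $\alpha$.
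\end{lemma}
\begin{proof}
Let $\fm$ be a mean for $\gamma$. For $a\in C$ and $\mu\in C_*$ write $a\mu:=\mu(a\,\cdot\,)$. By the Radon--Nikodym theorem, $0\le\mu\le\nu$ in $C_*$ implies $\mu=a\nu$ for some $a\in C$ with $0\le a\le1$.

Let $D$ be the set of functions $G\to C_*$ of the form $f\mu\colon g\mapsto f(g)\mu$, with $f\in\ell^\infty(G,C)$ and $\mu\in C_*^+$. We claim that $D$ is a vector space and that
\[
 I(f\mu):=\mu(\fm(f))
\]
is a well-defined linear functional on it. If $\mu=a\nu$ as above, replacing $(f,\mu)$ by $(af,\nu)$ changes neither $f\mu$ nor $\mu(\fm(f))$, because $\fm$ is $C$-linear. Taking $\nu=\mu+\mu'$, we may thus assume that any two pairs $(f,\mu)$ and $(f',\mu')$ have $\mu=\mu'$. If moreover $f\mu=f'\mu$, then $qf=qf'$ for the support projection $q$ of $\mu$, and so $\mu(\fm(f))=\mu(\fm(qf))=\mu(\fm(f'))$. The claim follows.

For $F\in\ell^\infty(G,A)$ and $\omega\in A_*$ define $\varphi_{F,\omega}\colon G\to C_*$ by $\varphi_{F,\omega}(g):=\omega(F(g)\iota(\,\cdot\,))$. Suppose that $F$ and $\omega$ are positive, and put $\mu:=\omega\circ\iota$. Since $\iota(C)$ is central, $0\le\varphi_{F,\omega}(g)\le\|F\|\mu$. Thus $\varphi_{F,\omega}=f\mu$ with $0\le f\le\|F\|$, and $0\le I(\varphi_{F,\omega})\le\|F\|\|\omega\|$. Decomposing general $F$ and $\omega$ into positive parts, we see that $(F,\omega)\mapsto I(\varphi_{F,\omega})$ is an everywhere defined bounded bilinear form. So there is a positive linear map $E\colon\ell^\infty(G,A)\to A$ with
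\[
 \omega(E(F))=I(\varphi_{F,\omega}).
\]

It remains to check that $E$ is a mean, and it suffices to test positive $F$ and $\omega$. If $F$ is a constant $x$, then $f$ can be chosen constant, and $\omega(E(x))=\mu(f)=\omega(x)$. Hence $E$ is a positive unital projection onto $A$, and so a conditional expectation. Next, the equivariance of $\iota$ shows that replacing $(F,\omega)$ by $(\tilde\alpha_t(F),\omega\circ\alpha_t^{-1})$ replaces $(f,\mu)$ by $(\tilde\gamma_t(f),\mu\circ\gamma_t^{-1})$. This does not change $\mu(\fm(f))$, because $\fm$ is equivariant. Therefore $\alpha_t^{-1}\circ E\circ\tilde\alpha_t=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a)$\Rightarrow$(c). Lemma~\ref{lem:extension}, applied to $Z(K)\sbe K$, gives a mean $E\colon\ell^\infty(G,K)\to K$. For $T\in K$ put
\begin{equation}\label{eq:orbit}
 Q(T):=E\big(g\mapsto\beta_g(T)\big).
\end{equation}
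The function $g\mapsto\beta_g(T)$ is fixed by $\tilde\beta$, so $Q(T)\in K^G$. If $T\in K^G$, this function is constant and $Q(T)=T$. Thus $Q$ is a contractive projection onto $K^G=W^*_\red(\cM)$.

\smallskip
(c)$\Rightarrow$(b). For $f\in\ell^\infty(G,M_t)\sbe K$ put
\[
 P_t(f):=\Delta_t(Q(f)).
\]
Each $P_t$ is a contractive projection onto $M_t$. Since $Q$ preserves adjoints and is a $W^*_\red(\cM)$-bimodule map, \eqref{eq:expectation} follows from \eqref{eq:Delta}.

\smallskip
(b)$\Rightarrow$(a). We use the description \eqref{eq:center} of $Z(K)$. For $F\in\ell^\infty(G,Z(K))$ and $r\in G$ define $F_r\in\ell^\infty(G,M_e)$ and $\fm(F)\in\ell^\infty(G,M_e)$ by
\[
 F_r(g):=F(r^{-1}g)(r),\qquad \fm(F)(r):=P_e(F_r).
\]
The map $\fm$ is linear and contractive, and it sends the constant function $z\in Z(K)$ to $z$. For $m\in M_t$, equations \eqref{eq:operations} and \eqref{eq:center} give
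\[
 (mF_s)(g)=m\,F(s^{-1}t^{-1}g)(s)=F(s^{-1}t^{-1}g)(ts)\,m=(F_{ts}m)(g).
\]
Applying $P_t$ yields $m\,\fm(F)(s)=\fm(F)(ts)\,m$, so $\fm(F)\in Z(K)$. Finally,
\[
 (\tilde\beta_t(F))_r(g)=F(t^{-1}r^{-1}g)(rt)=F_{rt}(g),
\]
so $\fm(\tilde\beta_t(F))(r)=\fm(F)(rt)=\beta_t(\fm(F))(r)$. Hence $\fm$ is a mean for the action on $Z(K)$.
\end{proof}

\section{Reductions, quotients and extensions}\label{sec:permanence}

\subsection{W*-Fell bundles}
The \emph{reduction} of $\cM$ to a subgroup $H\le G$ is $\cM_H:=\{M_t\}_{t\in H}$.

\begin{proposition}\label{prop:reduction}
If $\cM$ is W*-amenable, then so is $\cM_H$.
\end{proposition}
\begin{proof}
Choosing representatives for the cosets $Hg$, we get a map $\kappa\colon G\to H$ with $\kappa(hg)=h\kappa(g)$ for all $h\in H$ and $g\in G$. The maps $\ell^\infty(H,M_h)\to\ell^\infty(G,M_h)$, $f\mapsto f\circ\kappa$, preserve norms, constants and the operations \eqref{eq:operations}. Composing them with a conditional expectation $\ell^\infty(G,\cM)\to\cM$ gives condition (b) of Theorem~\ref{thm:A} for $\cM_H$.
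\end{proof}

For the rest of this subsection $H$ is normal, $\dot G:=G/H$ and $\dot t:=tH$. The \emph{quotient bundle} $\dot\cM=\{\dot M_u\}_{u\in\dot G}$ has as its fiber $\dot M_u$ the $\wstar$-closed span in $W^*_\red(\cM)$ of the spaces $M_t$ with $t\in u$.

More generally, let $\cN$ be any W*-Fell bundle over $\dot G$. By a \emph{dense morphism} $\phi\colon\cM\to\cN$ we mean a family of $\wstar$-continuous linear maps $M_t\to N_{\dot t}$ that preserves products and adjoints, and such that $\sum_{t\in u}\phi(M_t)$ is $\wstar$-dense in $N_u$ for every $u\in\dot G$. Density forces $\phi(1)=1$. The inclusions $M_t\sbe\dot M_{\dot t}$ are an example.

\begin{proposition}\label{prop:quotient}
If $\cM$ is W*-amenable and $\phi\colon\cM\to\cN$ is a dense morphism, then $\cN$ is W*-amenable.
\end{proposition}
\begin{proof}
Let $\alpha$ be the action of $G$ by right translation on the von Neumann algebra
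\[
 A:=\{a\in\ell^\infty(G,N_e) : a(ts)\phi(m)=\phi(m)a(s)\text{ for all }s,t\in G,\ m\in M_t\}.
\]
By \eqref{eq:center}, $z\mapsto\phi\circ z$ is a normal, unital and equivariant $*$-homomorphism $Z(K)\to A$. Its range is central, because the values of every $a\in A$ commute with $\phi(M_e)$. So Lemma~\ref{lem:extension} gives a mean $E$ for $\alpha$.

The elements of $\ell^\infty(\dot G,A^H)\sbe\ell^\infty(G,A)$ are fixed by $\tilde\alpha|_H$. Hence $E$ maps them into $A^H$, and it restricts to a mean for the action of $\dot G$ on $A^H$. Now $A^H$ consists of the functions in $A$ that factor through $\dot G$. By density and \eqref{eq:center} applied to $\cN$, this is $Z(\bk_\wstar(\cN))$ with its canonical action.
\end{proof}

\begin{theorem}\label{thm:Wstar}
The bundle $\cM$ is W*-amenable if and only if $\cM_H$ and $\dot\cM$ are.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:reduction} and~\ref{prop:quotient} give one direction. Assume that $\cM_H$ and $\dot\cM$ are W*-amenable.

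We first show that $H$ acts amenably on $C:=Z(K)$. The projection $p_H$ is $H$-invariant, and $p_HKp_H$ is $\bk_\wstar(\cM_H)$ with its canonical action. If $c$ is the central support of $p_H$, then $z\mapsto zp_H$ is an $H$-equivariant isomorphism $Cc\to Z(p_HKp_H)$. So $H$ acts amenably on $Cc$. As $H$ is normal, each $c_t:=\beta_t(c)$ is $H$-invariant, and $\beta_t\colon Cc\to Cc_t$ intertwines the two actions of $H$ up to the automorphism $h\mapsto tht^{-1}$. Hence there are means $E_t\colon\ell^\infty(H,Cc_t)\to Cc_t$. Well-order $G$ and put $d_t:=c_t(1-\bigvee_{s<t}c_s)$. These projections are $H$-invariant and pairwise orthogonal, and their sum is $\bigvee_t c_t=1$ because $c_t\ge p_{t^{-1}}$. Thus $F\mapsto\sum_t d_tE_t(c_tF)$ is a mean for the action of $H$ on $C$.

Lemma~\ref{lem:extension} now gives a mean $E\colon\ell^\infty(H,K)\to K$. As in \eqref{eq:orbit}, $R(T):=E(h\mapsto\beta_h(T))$ defines a conditional expectation of $K$ onto $K^H$. If $f\in\ell^\infty(G,M_t)$ and $rs^{-1}\ne t$, then
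\[
 p_rR(f)p_s=E\big(h\mapsto p_r\beta_h(f)p_s\big)=0.
\]
So $R(f)$ lies in $\ell^\infty(G,M_t)$. Being fixed by $H$, it is constant on cosets, and we may view it as an element of $\ell^\infty(\dot G,M_t)\sbe\ell^\infty(\dot G,\dot M_{\dot t})$. This identification respects the operations \eqref{eq:operations}. Take a conditional expectation $\dot P\colon\ell^\infty(\dot G,\dot\cM)\to\dot\cM$ from Theorem~\ref{thm:A} and put
\[
 P_t(f):=\Delta_t\big(\dot P_{\dot t}(R(f))\big).
\]
This belongs to $M_t$ because $\dot M_{\dot t}\sbe K^G$. Each of $R$, $\dot P$ and $\Delta$ fixes $\cM$, is contractive over the unit, and is compatible with adjoints and with multiplication by $\cM$ on either side. Hence $P$ is a conditional expectation onto $\cM$, and Theorem~\ref{thm:A} applies.
\end{proof}

\subsection{C*-algebraic Fell bundles}
Let $\cB=\{B_t\}_{t\in G}$ be a Fell bundle. When $H$ is normal, the \emph{quotient bundle} $\dot\cB$ over $\dot G$ has as its fiber $\dot B_u$ the closed span in $C^*(\cB)$ of the spaces $B_t$ with $t\in u$.

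\begin{proof}[Proof of Theorem~\ref{thm:B}]
The W*-case is Proposition~\ref{prop:reduction} together with Theorem~\ref{thm:Wstar}. For the C*-case put $\cM:=\cB''$. Since $(\cB_H)''=\cM_H$, the claim about arbitrary subgroups follows from Proposition~\ref{prop:reduction}.

Let $H$ be normal. The inclusion $\cB\sbe W^*_\red(\cM)$ integrates to a $*$-homomorphism $C^*(\cB)\to W^*_\red(\cM)$, which sends $\dot B_u$ into $\dot M_u$. The maps $B_t\to\dot B_{\dot t}\to\dot M_{\dot t}$ have $\wstar$-continuous extensions
\[
 \cM\longrightarrow(\dot\cB)''\longrightarrow\dot\cM.
\]
These preserve products and adjoints by separate $\wstar$-continuity. The image of $\sum_{t\in u}B_t$ is $\wstar$-dense both in $(\dot B_u)''$ and in $\dot M_u$. So both maps are dense morphisms, the second one with respect to the trivial subgroup of $\dot G$.

If $\cB$ is C*-amenable, Proposition~\ref{prop:quotient} applied to the first map shows that $\dot\cB$ is C*-amenable. Conversely, suppose that $\cB_H$ and $\dot\cB$ are C*-amenable. Then $\cM_H$ is W*-amenable, and so is $\dot\cM$ by Proposition~\ref{prop:quotient} applied to the second map. By Theorem~\ref{thm:Wstar}, $\cM=\cB''$ is W*-amenable.
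\end{proof}

\end{document}
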